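# Uniformity of Propositions from Ordinary Parametricity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The IsoRel translation of Anand and Morrisett strengthens parametricity for Coq so that related propositions are logically equivalent. We give a short proof of its abstraction theorem. When Set and Prop are treated as ordinary types with an explicit decoding function, IsoRel is the usual parametricity translation. Its correctness then reduces to typing three kinds of constants and checking one equation, for which one lemma about functions suffices. The same lemma handles indexed W types in both Set and Prop, including large elimination. We use only the original axioms, proof irrelevance and function extensionality.

## 1 Introduction

Reynolds [1983] showed that a polymorphic program takes related implementations of an interface to related results. In dependent type theory, the relations and the proofs are themselves terms, produced by a translation ⟦·⟧ [Bernardy et al. 2012; Keller and Lasson 2012]. For a proposition θ, this says little. The term ⟦θ⟧ merely relates the proofs of θ in the two implementations, and such a relation exists even when one instance is true and the other false.

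Anand and Morrisett [2017] call this translation AnyRel. Their IsoRel translation repairs it by requiring the relation of every type in Set or Prop to be total and one-to-one. Their main theorem (Theorem 2, in their Appendix B) says that IsoRel preserves typing for a calculus called CoC⁻. Related propositions are therefore equivalent.

Their translation consults flags that record the universe of each type. The flags tell it when to pair a relation with proofs and when to project the relation out again. They prove afresh that this translation respects substitution, conversion, subtyping and typing. Seven further lemmas supply the paired proofs, and inductive definitions are translated in two different styles.

Our starting point is that the flags can be written as constants. For example, we read

    λ(T : Set)(P : T → Prop). ∀t : T. P t

as

    λ(T : Set)(P : El T → Prop). pi T (λt : El T. P t).

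Here El is the identity function and pi forms a product. Take the translation of El to be the projection, and the translation of pi to be the pairing. Then AnyRel, applied to the second term, produces IsoRel of the first.

**Summary of Contributions:**

- We derive the abstraction theorem for IsoRel, as originally stated, from the ordinary one (Sections 2 and 4).
- We obtain the paired proofs from one lemma about functions and one about trees (Section 3). The finer assumptions of the original lemmas can be read off these two proofs (Section 4.5).
- We extend the theorem to indexed W types and their recursors, using the same inductive relation for Set and for Prop (Sections 3.2 and 4.4).

Throughout, the target of the translation is Coq with proof irrelevance and dependent function extensionality. We write ≡ for conversion. We use the standard facts that Coq's typing is preserved by weakening, by substitution, and by reduction in the context, the term or the type. Terms are taken up to renaming of bound variables, which replaces the capture-avoidance side conditions of the original statement.

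## 2 AnyRel Translation

We first recall the ordinary translation for a predicative calculus with constants. Nothing in this section is new, but we include the proof for completeness.

### 2.1 Core Calculus

The terms of the calculus F are

    x  |  c  |  Typeᵢ (i ≥ 1)  |  ∀x:A. B  |  λx:A. b  |  f a.

Each constant c is a closed Coq term, which F treats as an atom. A *signature* assigns a closed type T_c to each constant and lists some equations between terms.

Conversion in F is the least congruence containing β and the substitution instances of these equations. Subtyping ≤ is the least preorder that contains conversion, has Typeᵢ ≤ Typeⱼ for i ≤ j, and is covariant in the codomain of ∀.

The typing rules are the usual variable and weakening rules, the axioms c : T_c and Typeᵢ : Typeᵢ₊₁, and the following:

    (∀)     Γ ⊢ A : Typeᵢ    Γ, x:A ⊢ B : Typeᵢ     ⟹  Γ ⊢ ∀x:A.B : Typeᵢ
    (Abs)   Γ, x:A ⊢ b : B   Γ ⊢ ∀x:A.B : Typeᵢ     ⟹  Γ ⊢ λx:A.b : ∀x:A.B
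    (App)   Γ ⊢ f : ∀x:A.B   Γ ⊢ a : A              ⟹  Γ ⊢ f a : B[a/x]
    (Conv)  Γ ⊢ a : A        Γ ⊢ B : Typeᵢ   A ≤ B  ⟹  Γ ⊢ a : B

Each variable x has two fresh companions x₂ and xᵣ. The term M₂ is M with every variable x renamed to x₂. As a binder, x̄ stands for (x : A)(x₂ : A₂)(xᵣ : ⟦A⟧ x x₂). As a list of arguments, it stands for x x₂ xᵣ.

Given a closed Coq term ⟦c⟧ for each constant, called its *witness*, the translation is:

    ⟦x⟧       = xᵣ
    ⟦Typeᵢ⟧   = λ(A A₂ : Typeᵢ). A → A₂ → Typeᵢ
    ⟦f a⟧     = ⟦f⟧ a a₂ ⟦a⟧
    ⟦λx:A.b⟧  = λx̄. ⟦b⟧
    ⟦∀x:A.B⟧  = λf f₂. ∀x̄. ⟦B⟧ (f x) (f₂ x₂)
    ⟦Γ, x:A⟧  = ⟦Γ⟧, x̄

### 2.2 Correctness

Call a signature *parametric* if the following hold in Coq:

- c : T_c and ⟦c⟧ : ⟦T_c⟧ c c, for every constant c;
- M ≡ N and ⟦M⟧ ≡ ⟦N⟧, for every listed equation M ≡ N.

**Theorem 1.** *Over a parametric signature, if Γ ⊢ a : B in F, then Coq derives a : B, a₂ : B₂ and ⟦a⟧ : ⟦B⟧ a a₂ in the context ⟦Γ⟧.*

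*Proof.* By definition,

    ⟦∀x:A.B⟧ f f₂ ≡ ∀x̄. ⟦B⟧ (f x) (f₂ x₂).                    (1)

We need three syntactic facts.

(i) ⟦M[N/x]⟧ = ⟦M⟧[N/x, N₂/x₂, ⟦N⟧/xᵣ]. This is an induction on M.

(ii) The translation preserves conversion. By (i), a β-step becomes three β-steps, and an instance of an equation becomes an instance of its translation. Congruence is preserved because each clause is built from the immediate subterms, their copies and their translations.

(iii) If A ≤ B, then ⟦A⟧ u u₂ is a subtype of ⟦B⟧ u u₂ for all u and u₂. This is an induction on ≤. It uses (ii) for conversion, the definition for sorts, and (1) for products.

Now induct on the typing derivation. Derivations in F are valid in Coq, so the first two conclusions follow by weakening and renaming.

For a premise A : Typeᵢ, the induction hypothesis gives ⟦A⟧ : A → A₂ → Typeᵢ. Thus ⟦Γ, x:A⟧ is well formed, which settles variables and weakening. It also puts the right side of (1) in Typeᵢ, which settles (∀). Constants are covered by assumption, and ⟦Typeᵢ⟧ has type Typeᵢ → Typeᵢ → Typeᵢ₊₁.

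By (1) and (i), (Abs) becomes three abstractions and (App) three applications. Finally, (Conv) follows from (iii). In (Abs) and (Conv), the formation premise makes the required type well formed. ∎

## 3 Total and One-to-one Relations

This section takes place inside Coq, where every proposition is also in Set.

Let R : A → A₂ → Prop with A, A₂ : Set. Call related elements *partners*. R is *total* if functions in both directions assign a partner to every element. It is *one-to-one* if every element on either side has at most one partner. We call R *bijective* if it has both properties, and define

    IsoRel A A₂ := { R : A → A₂ → Prop & Total R × OneToOne R }  :  Type₁.

Thus R is bijective when every element has exactly one partner. Our constructions are symmetric in the two sides, so we treat only elements on the left. The description by unique partners is that of the HoTT book [2013, Exercise 4.2].

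### 3.1 Dependent Function Types

Given R as above and relations S a a₂ r : B a → B₂ a₂ → Prop, put

    Π R S f f₂ := ∀a a₂ (r : R a a₂). S a a₂ r (f a) (f₂ a₂).

The following lemma concerns a single function, so that it can also be used inside an induction on trees.

**Lemma 1.** *Let R be bijective and f : ∀a. B a. Suppose that f a has exactly one partner under S a a₂ r, for all a, a₂ and r. Then f has exactly one partner under Π R S. In particular, Π R S is bijective if R and all the S a a₂ r are.*

*Proof.* Let g a₂ be the partner of a₂, with proof ρ a₂. By uniqueness and proof irrelevance, every pair (a, r) with r : R a a₂ equals (g a₂, ρ a₂). Hence

    Π R S f f₂  ↔  ∀a₂. S (g a₂) a₂ (ρ a₂) (f (g a₂)) (f₂ a₂).        (2)

The right side says that each value f₂ a₂ is the partner of f (g a₂). Taking these partners as values defines such an f₂. By function extensionality, there is only one. ∎

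This lemma is all that the main theorem needs.

### 3.2 Inductive Types and Propositions

Fix I, A : Set, B : A → Set, AI : A → I and BI : ∀a. B a → I. For s either Set or Prop, the indexed W type is

    Inductive W : I → s :=
      node : ∀a (k : ∀b : B a. W (BI a b)). W (AI a).

These are the families IWT and IWP on which Anand and Morrisett prove their results about inductives.

Take a second copy of the parameters, giving W₂. Take also Prop-valued relations Iᵣ, Aᵣ and Bᵣ ā, and proofs AIᵣ and BIᵣ that the index maps respect them. The notation x̄ now refers to these relations. For both values of s we use the usual inductive relation, omitting its arguments i and i₂:

    Inductive Wᵣ : ∀i i₂ (iᵣ : Iᵣ i i₂). W i → W₂ i₂ → Prop :=
      nodeᵣ : ∀ā k k₂ (kᵣ : ∀b̄. Wᵣ (BIᵣ ā b̄) (k b) (k₂ b₂)).
                Wᵣ (AIᵣ ā) (node a k) (node a₂ k₂).

Coq lets us eliminate Wᵣ only into Prop. When s = Set, we can lift this restriction by inspecting the trees before the proof, as Keller and Lasson [2012, Sec. 4.4] do in an example without indices.

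We write ∃ for a dependent pair of two proofs, declared in Prop. By singleton elimination, Coq allows such pairs, and equations, to be eliminated into any sort.

**Lemma 2.** *Let Q be a family of types indexed by w : Wᵣ iᵣ t t₂ and by its indices. If s = Prop, assume that Q takes values in Prop. Given*

    g : ∀ā k̄. (∀b̄. Q (kᵣ b̄)) → Q (nodeᵣ ā k̄),

*there is a term E : ∀w. Q w with*

    E (nodeᵣ ā k̄) ≡ g ā k̄ (λb̄. E (kᵣ b̄)).

*Proof.* For s = Prop, this is the induction principle of Wᵣ. For s = Set, define a proposition by cases on the two trees:

    Inv (node a k) (node a₂ k₂) iᵣ w :=
        ∃aᵣ kᵣ. (AIᵣ ā, nodeᵣ ā k̄) = (iᵣ, w).

The equation is between dependent pairs. Since Inv is a proposition, we may define inv w : Inv t t₂ iᵣ w by cases on w:

    inv (nodeᵣ ā k̄) := (aᵣ, kᵣ, refl).

Now define E by recursion on t and cases on t₂. For t = node a k and t₂ = node a₂ k₂, unpack inv w as (aᵣ, kᵣ, e). Then transport g ā k̄ (λb̄. E (kᵣ b̄)) along e. The recursive calls are on the subtrees k b.

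If w is nodeᵣ ā k̄, then e computes to refl and the transport disappears. ∎

**Lemma 3.** *If Iᵣ, Aᵣ and all the Bᵣ ā are bijective, then so is every Wᵣ iᵣ.*

*Proof.* We show by induction on t : W i that, for all i₂ and iᵣ, the tree t has exactly one partner under Wᵣ iᵣ. When s = Prop, uniqueness is proof irrelevance. The induction then concerns only existence, which we state as a proposition using ∃.

Let t = node a k, and let a₂ be the partner of a. By the induction hypothesis and Lemma 1, k has exactly one partner k₂.

*Existence.* The proof nodeᵣ ā k̄ relates t to node a₂ k₂ over AIᵣ ā. Both AI₂ a₂ and i₂ are partners of AI a, so (AI₂ a₂, AIᵣ ā) = (i₂, iᵣ). Transport along this equation.

*Uniqueness, for s = Set.* Take two partners of t, over possibly different indices. By cases on them and by inv, each is a node whose label is a partner of a and whose branching function is a partner of k. So the labels are equal, and then so are the branching functions. Hence the two pairs (index, tree) are equal. When the indices coincide, proof irrelevance makes the equation between them refl, so the trees are equal. ∎

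## 4 IsoRel Translation

We now give a parametric signature, read CoC⁻ as notation for terms over it, and apply Theorem 1.

### 4.1 Set and Prop as Constants

Call Set and Prop the *small* sorts, and let s and s′ range over them. In F they are constants rather than sorts, so their elements become types only through El. This is the encoding of Cousineau and Dowek [2007], applied to the small sorts alone.

| Constant | Type in F | Witness |
|---|---|---|
| s | Type₁ | λ(A A₂ : s). IsoRel A A₂ |
| El := λA. A | s → Type₁ | λĀ. π₁ Aᵣ |
| pi := λA B. ∀x:A. B x | ∀A : s. (El A → s′) → s′ | λĀ B̄. piIso Ā B̄ |

There is one El for each s and one pi for each pair s, s′. The combinator piIso is

    piIso Ā B̄ := ( Π (π₁ Aᵣ) (λx̄. π₁ (Bᵣ x̄)),  the proof from Lemma 1 ).

The only equation is

    El (pi A B) ≡ ∀x : El A. El (B x).                                (3)

**Lemma 4.** *This signature is parametric.*

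*Proof.* The constants have the stated types in Coq, and (3) holds by unfolding. The types required of the three witnesses are, up to conversion,

    s → s → Type₁,

    ∀A A₂. IsoRel A A₂ → A → A₂ → Type₁,

    ∀A A₂ (Aᵣ : IsoRel A A₂) B B₂.
      (∀x x₂. π₁ Aᵣ x x₂ → IsoRel (B x) (B₂ x₂)) →
      IsoRel (∀x. B x) (∀x₂. B₂ x₂).

The first two witnesses have these types by definition and cumulativity, and the third by Lemma 1. The translations of both sides of (3) reduce to

    λf f₂. ∀x̄. π₁ (Bᵣ x̄) (f x) (f₂ x₂).

On the left, π₁ discards the proof of bijectivity, so the axioms in that proof block no reduction. ∎

### 4.2 Flags as Abbreviations

CoC⁻ has the sorts Prop, Set = Type₀, Type₁, …, with Prop : Type₁ and Typeᵢ : Typeᵢ₊₁. Its product rules are (Typeᵢ, Typeᵢ, Typeᵢ) and (s, Prop, Prop) for small s. Its subtyping <: is generated by Typeᵢ <: Typeⱼ for 0 < i < j and by covariance in codomains. It has the usual rules for variables, weakening, application, abstraction, conversion and subsumption. Abstraction and subsumption do not require the new type to be well formed.

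It is convenient to prove the theorem for a larger calculus, in which every product exists:

- A product of two small types has the sort of its codomain.
- Any other product has sort Typeᵢ, for i ≥ 1, provided each component is small or in Typeᵢ.

In this calculus the type of every term has a sort, by the usual induction on derivations. We may therefore assume that abstraction and application carry premises giving the sorts of the domain and codomain, and that subsumption carries one for the new type.

To define the flags, collapse all Typeᵢ with i ≥ 1 into a single sort T. Derivations become derivations in the pure type system with axioms Prop, Set, T : T and rules

    (s₁, s₂, s₂) for s₁ ≠ T,        (T, s₂, T).

This system is functional: each axiom and rule determines its last sort. We use the following standard facts [Barendregt 1992, Sec. 5.2]. In any pure type system, β is confluent, and typing is preserved by weakening, substitution and β-reduction of the term or context. In a functional one, any two types of a term are convertible.

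Each type therefore has a unique collapsed sort, its *flag*. The flag is unchanged by weakening, substitution and reduction. By confluence, convertible types have the same flag. A type is *small* if its flag is Set or Prop, and *large* otherwise.

We now spell out the flags. For a type A, let A° be El A\* if A is small, and A\* if A is large. The map \* fixes variables and sorts, commutes with application, and satisfies

    (λx:A.b)* = λx:A°. b*
    (∀x:A.B)* = pi A* (λx:A°. B*)     if A and B are small,
    (∀x:A.B)* = ∀x:A°. B°             otherwise.

**Lemma 5.** *If Γ ⊢ a : B, then Γ° ⊢ a\* : B° in F.*

*Proof.* Since flags are stable, \* and ° commute with substitution and preserve β-steps between well-typed terms. By confluence, ° preserves conversion of types. By (3), every product satisfies

    (∀x:A.B)° ≡ ∀x:A°. B°.                                            (4)

Induct on the derivation. If a premise gives A a sort, the induction hypothesis gives A\* that sort. Hence A° : Typeᵢ, with i = 1 when A is small. This settles variables and weakening. The axioms are axioms of F.

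A small product is typed by pi. A large one is typed by (∀), after raising Type₁ to Typeᵢ if necessary. The same reasoning shows that both sides of (4) are well formed.

Abstraction and application follow from (Abs) and (App), together with the conversion (4). Conversion was treated above. Finally, if B <: C, then B and C are large and differ only in their final Typeᵢ, so B° ≤ C°. ∎

### 4.3 Correctness

We recall the definition of the IsoRel translation. Let π_A t be π₁ t if A is small, and t otherwise. The translation ⟦·⟧ᵢₛₒ has the clauses of Section 2.1, with three changes:

- The relations of a binder's type A and of a product's codomain B are π_A ⟦A⟧ᵢₛₒ and π_B ⟦B⟧ᵢₛₒ.
- For small s, ⟦s⟧ᵢₛₒ = λ(A A₂ : s). IsoRel A A₂.
- For a small product,

      ⟦∀x:A.B⟧ᵢₛₒ = piIso A A₂ ⟦A⟧ᵢₛₒ (λx:A.B) (λx₂:A₂.B₂) ⟦λx:A.B⟧ᵢₛₒ.

**Theorem 2 (Abstraction Theorem).** *If Γ ⊢ a : B in CoC⁻, then in the context ⟦Γ⟧ᵢₛₒ, Coq derives*

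    a : B,      a₂ : B₂,      ⟦a⟧ᵢₛₒ : π_B ⟦B⟧ᵢₛₒ a a₂.

*Proof.* By Lemmas 4 and 5, Theorem 1 applies to Γ° ⊢ a\* : B°. In its three conclusions, unfold El, pi and their witnesses. Comparing the definitions clause by clause, we see that

    M* reduces to M,     ⟦M*⟧ reduces to ⟦M⟧ᵢₛₒ,
    A° reduces to A,     ⟦A°⟧ reduces to π_A ⟦A⟧ᵢₛₒ.

Reduction preserves typing in Coq, so we obtain the three stated judgments. ∎

The proof uses only the type of piIso and its first component. It therefore also applies when each pi has its own such combinator, as with the original piSet and piProp.

**Corollary (Uniformity of propositions).** *If Γ ⊢ θ : Prop, then θ ↔ θ₂ holds in ⟦Γ⟧ᵢₛₒ, and every proof of θ is related to every proof of θ₂.*

*Proof.* Theorem 2 gives ⟦θ⟧ᵢₛₒ : IsoRel θ θ₂. Totality gives the two implications. It also gives each proof of θ a partner, which equals any proof of θ₂ by proof irrelevance. ∎

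### 4.4 Inductive Types and Propositions

Inductives require only further constants. We leave their parameters implicit. These are the parameters of Section 3.2, with El inserted wherever a small type is used as a type.

    W    : El I → s
    node : ∀a (k : ∀b. El (W (BI a b))). El (W (AI a))
    rec  : ∀(P : ∀i. El (W i) → Typeⱼ)
            (f : ∀a k. (∀b. P _ (k b)) → P _ (node a k)) i t. P i t

    rec P f _ (node a k) ≡ f a k (λb. rec P f _ (k b))

For s = Set, there is a recursor for every j ≥ 1. This includes large elimination, and small motives are obtained by composing with El. For s = Prop, the motive takes values in Prop, and its applications are wrapped in El.

**Theorem 3.** *The extended signature is parametric. Hence Theorem 1 holds for terms that use these inductive types and propositions.*

*Proof.* The witness of W pairs Wᵣ iᵣ with the proof from Lemma 3. Then ⟦El (W i)⟧ reduces to Wᵣ iᵣ, so nodeᵣ is a witness of node.

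The witness of rec is the term E of Lemma 2 for

    Q w := Pᵣ ī t t₂ w (rec P f i t) (rec P₂ f₂ i₂ t₂),
    g   := λā k̄ h. fᵣ ā k̄ (λb. rec P f _ (k b)) (λb₂. rec P₂ f₂ _ (k₂ b₂)) h.

When s = Prop, we apply π₁ to Pᵣ ī t t₂ w. The term g has the required type because rec computes on node.

The left side of the equation translates to E (nodeᵣ ā k̄). By Lemma 2, this converts to g ā k̄ (λb̄. E (kᵣ b̄)), which converts to the translation of the right side. ∎

### 4.5 Eliminating Unused Hypotheses

Anand and Morrisett strengthen individual translations by deleting hypotheses that the generated proofs do not use. This relies on knowing which assumptions each half of bijectivity needs. Our two proofs give the same assumptions as their lemmas.

In Lemma 1, existence uses the bijectivity of R and the totality of S. Uniqueness uses only the forward implication of (2), so it needs only that R is total and S is one-to-one.

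When the codomain is a proposition, totality of R and S is enough for existence. Define f₂ as before. For any r : R a a₂, the value f a has a partner, which equals f₂ a₂ by proof irrelevance.

In Lemma 3, existence uses the totality of Aᵣ, the fact that Iᵣ is one-to-one, and existence for k. Uniqueness uses the fact that Aᵣ is one-to-one, and uniqueness for k. This gives the following table, in which the one-to-one property is automatic for propositions.

| Conclusion | Assumptions |
|---|---|
| Π R S total | R bijective, S total |
| Π R S total, codomain in Prop | R total, S total |
| Π R S one-to-one | R total, S one-to-one |
| Wᵣ total, s = Set | Iᵣ one-to-one, Aᵣ total, Bᵣ bijective |
| Wᵣ total, s = Prop | Iᵣ one-to-one, Aᵣ total, Bᵣ total |
| Wᵣ one-to-one | Aᵣ one-to-one, Bᵣ total |

Witnesses assembled from these separate halves still satisfy Theorems 2 and 3.

### 4.6 Limitations

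We keep the restrictions of CoC⁻. No proposition quantifies over a large type, and the inclusions of Prop in Set and of Set in Type₁ are not implicit. As in the original formal argument, inductives are represented by W types and their recursors. We do not treat the general `match` and `fix` constructs of the implementation. The proofs here have not been machine checked.

## 5 Related Work and Conclusion

The IsoRel translation, Theorem 2 and the table in Section 4.5 are due to Anand and Morrisett [2017]. They test their translation in Coq on the W recursor with motives in Set; Theorem 3 proves that case and large elimination as well. Their relation for W types in Set is defined by recursion and contains equality constraints. The equation in Inv plays the same role, but it is confined to the proof of Lemma 2. Defining an inversion predicate by cases on the indices is also the idea of Monin's small inversions [2010].

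Theorem 1 is the abstraction theorem of Bernardy et al. [2012] and Keller and Lasson [2012]. Traversié and Rabe [2025] prove a version for a logical framework with rewriting. Traversié [2024] gives a parametricity-inspired interpretation of the constants El and pi for a different purpose, the embedding of one theory into another.

Univalent parametricity [Tabareau et al. 2021] and Trocq [Cohen et al. 2024] are the closest later translations. Each modifies the translation to carry pairs and projections, and proves its own abstraction theorem. Their relations are proof relevant, so their treatment of products includes coherence data that Lemma 1 does not need. The former assumes univalence, which contradicts proof irrelevance. The latter limits the use of univalence through a hierarchy of relational structures, and builds on the description of equivalences by unique partners, following Altenkirch and Kaposi [2015]. Its plugin has been extended to a class of inductive types [RocqPL 2026].

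Bocquet [2022] shows that theories whose universes have a decoding function, but no coding function, are invariant under equivalence without assuming univalence. Section 4.1 exploits the same feature. His proof uses homotopical diagram models and cubical filling conditions, and its conclusion is the existence of identity types on a generic model.

Thus the encoding, the ordinary abstraction theorem and the use of unique partners are all known. Our contribution is to identify IsoRel with an instance of the ordinary translation, and to derive the short proof that follows from this.

**Conclusion.** The IsoRel translation is AnyRel applied to terms whose universe flags have been written out as constants. Beyond the standard properties of the two calculi, its correctness rests on Lemma 1 and equation (3). Indexed inductive types and propositions are handled by adding constants, with no change to the abstraction theorem.
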